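\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Denjoy--Ahlfors theorem on minimal submanifolds]{A Denjoy--Ahlfors
Theorem on Minimal Submanifolds of Arbitrary Dimension and Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a properly immersed $p$-dimensional minimal submanifold of $\R^n$
with projective volume $V_p$, a subharmonic function of lower order
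$\lambda$ has at most $(1+2\lambda/p)^pV_p$ asymptotic tracts. No
assumption is made on the codimension, the topology or the tracts. The
logarithm of the coefficient is asymptotically optimal as
$\lambda,p\to\infty$. For surfaces and $\lambda\ge1$ we prove the sharp
bound $2\lambda V_2$, singular tracts included. A slab cuts off fewer
than $e^2V_p$ humps in any direction, and at most $2V_p$ on average over
directions, which is sharp. We also refine the index estimate of
Miklyukov and Tkachev and raise the constant in their Bernstein theorem
from $8$ to the optimal $6\pi$.
\end{abstract}

\maketitle

\section*{Introduction}

The Denjoy--Ahlfors theorem says that a subharmonic function in the plane
with $N\ge2$ asymptotic tracts has lower order at least $N/2$. Friedland
and Hayman \cite{FH} found its counterpart in $\R^p$. On a minimal
submanifold the question has a geometric meaning. Height functions are
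harmonic there, and their tracts are the pieces, or \emph{humps}, cut off
by hyperplanes.

Let $\M=(M,x)$ be given by a proper minimal immersion $x:M\to\R^n$ of a
$p$-dimensional manifold. Write $M(R)=\{|x|<R\}$, and let $\Omega_k$ be
the volume of the unit ball in $\R^k$. The \emph{projective volume} of
$\M$ \cite{T} is its density at infinity,
$$
V_p=\lim_{R\to\infty}\frac{|M(R)|}{\Omega_pR^p}.
$$
For a unit vector $a$, let $H(a)$ be the supremum, over $s\le t$, of the
number of components of $\{\scal{x}{a}\notin[s,t]\}\subset M$.

Miklyukov and Tkachev \cite{MT} proved a Denjoy--Ahlfors theorem on
Riemannian manifolds and applied it to minimal surfaces. They call $a$
regular if $\scal{x}{a}$ is nonconstant and its level sets have no
compact components. For $p=2$ and regular $a$ they obtained
\begin{equation}\label{MT}
H(a)\le2V_2,\qquad \sum_k\ind(c_k)\le V_2-\chi(M).
\end{equation}
In the second inequality, which they derive from the first, $M$ has finite
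topological type and $c_k$ are the critical points of $\scal{x}{a}$.
Their method has two limitations. It needs lower bounds for the
fundamental frequencies of spherical sections, which they have on minimal
submanifolds only for $p=2$. It also does not count \emph{singular}
tracts, whose sections contain cycles.

We remove both limitations. Let $N(f)$ be the number of all tracts of a
subharmonic function $f$, and let $\lambda$ be its lower order with
respect to $|x|$ (Definition~\ref{def}). Suppose that $V_p$ and $\lambda$
are finite.

\medskip\noindent{\bf Theorem~\ref{main}.} {\it In every dimension and
codimension,
$$
N(f)\le\Bigl(1+\frac{2\lambda}{p}\Bigr)^pV_p\le e^{2\lambda}V_p .
$$}

Theorem~\ref{sharp} shows that the logarithm of the best possible
coefficient is asymptotic to $(p-1)\log(1+2\lambda/p)$ as
$\lambda\to\infty$, uniformly in $p$. In particular the factor $\frac12$
in the dimension-free inequality $\lambda\ge\frac12\log(N(f)/V_p)$ cannot
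be increased. For surfaces we find the exact constant.

\medskip\noindent{\bf Theorem~\ref{surf}} (for $\lambda\ge1$){\bf .} {\it
If $p=2$, then $N(f)\le2\lambda V_2$.}

\medskip
The first inequality in \eqref{MT} extends as follows.

\medskip\noindent{\bf Theorem~\ref{humps}.} {\it For every direction $a$
we have $H(a)\le(1+2/p)^pV_p<e^2V_p$, and $H(a)\le2V_2$ if $p=2$. In
every dimension and codimension,
$$
\frac1{|S^{n-1}|}\int_{S^{n-1}}H(a)\,da\le2V_p .
$$}

The last inequality is an equality for planes and catenoids of every
dimension. One would like to have $H(a)\le2V_p$ for each individual
direction. For $p\ge3$ we do not prove this: we obtain it on average, and
within a factor $e^2/2$ in each direction.

In Theorem~\ref{index} we extend the second inequality in \eqref{MT} to
all directions and to harmonic functions of finite order, and we
determine the directions for which it is an equality.
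Theorem~\ref{bern} gives the best constant in the Bernstein theorem of
\cite{MT}. These two statements are supplements. They follow from the
classical theory of finite total curvature once a theorem of Li
\cite{Li2} is applied.

The closest earlier estimates in higher dimensions come from the heat
kernel or from the mean value inequality, and their constants grow with
the dimension. Li and Wang \cite{LW1,LW2} counted disjointly supported
subharmonic functions and disjoint minimal graphs by the mean value
method of \cite{Li1}. Cheng, Li and Yau \cite{CLY} bounded the number of
pieces into which a hyperplane through the vertex divides a minimal cone
with smooth link. Ge and Li \cite{GL} recently obtained the bound
$\frac14p(p+2)(1+2/p)^pV_p$ for that number. Corollary~\ref{nodal} removes
the factor $\frac14p(p+2)$.

The proof of Theorem~\ref{main} uses no sections. From Brendle's
logarithmic Sobolev inequality \cite{Br} we deduce, in
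Section~\ref{s2}, an uncertainty principle for functions with disjoint
supports. In Section~\ref{s3} it becomes a differential inequality for
weighted means of the tracts. In Section~\ref{s4} we apply Carleman's
method on a tangent cone at infinity, where a cycle either is long or
obeys Wirtinger's inequality. Section~\ref{s5} contains the geometric
applications. The average bound is proved there by counting local minima
of distance functions.

Throughout, $M$ is connected and has no boundary, $2\le p<n$, and
$V_p<\infty$ unless stated otherwise. Subharmonic functions are assumed
continuous, so they belong to $W^{1,2}_{\rm loc}$. The symbols $\top$ and
$\bot$ denote tangential and normal components, and $A^y$ is the
Weingarten map. We omit the volume element in integrals.

\section{Subharmonic functions and the projective volume}\label{s1}

\subsection{} We use the following standard facts \cite[\S17]{Si}. The
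monotonicity formula reads
\begin{equation}\label{mono}
\frac{|M(R)|}{R^p}-\frac{|M(r)|}{r^p}
=\int_{M(R)\setminus M(r)}\frac{|x^\bot|^2}{|x|^{p+2}} .
\end{equation}
Thus $|M(R)|\le V_p\Omega_pR^p$ for all $R$. Consequently every
nonincreasing $g\ge0$ satisfies
\begin{equation}\label{radial}
\int_Mg(|x|)\le V_p\int_{\R^p}g(|z|)\,dz .
\end{equation}
A subharmonic function $v\ge0$ satisfies the mean value inequality
\begin{equation}\label{mv}
v(q)\le\frac1{\Omega_pr^p}\int_{\{|x-x(q)|<r\}}v .
\end{equation}

\subsection{} Let $f$ be subharmonic on $M$, and put
$\mu(R)=\max\{1,\sup_{M(R)}f\}$.

\begin{definition}\label{def}
The \emph{lower order} of $f$ is
$\lambda=\liminf_{R\to\infty}\log\mu(R)/\log R$. The \emph{number of
tracts} $N(f)$ is the supremum of those $N$ for which there are pairwise
disjoint sets $D_1,\dots,D_N$, each $D_i$ being a component of some
superlevel set $\{f>\tau_i\}$.
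\end{definition}

Any finite family of different asymptotic tracts in the sense of
\cite{MT}, regular or singular, provides such sets.

Fix $D_1,\dots,D_N$. Let $u_i=f-\tau_i$ on $D_i$ and $u_i=0$ elsewhere.
These functions are nonnegative and subharmonic, and $u_iu_j=0$ for
$i\ne j$. If $\eta$ is Lipschitz with compact support, then
$\int\scal{\nabla u_i}{\nabla(u_i\eta^2)}\le0$, that is,
\begin{equation}\label{cacc}
\int_M|\nabla(u_i\eta)|^2\le\int_Mu_i^2|\nabla\eta|^2 .
\end{equation}
Also
\begin{equation}\label{growth}
b_i(R):=\int_{M(R)}u_i^2\le CR^p\mu(R)^2 .
\end{equation}
The next lemma is a simple form of the selection of P\'olya peaks.

\begin{lemma}\label{peaks}
Let $\kappa>p+2\lambda$ and $b=b_1\cdots b_N$. There are radii
$R_j\to\infty$ such that $b(tR_j)\le t^{N\kappa}b(R_j)$ for $1\le t\le j$.
\end{lemma}

\begin{proof}
The function $g(R)=R^{-N\kappa}b(R)$ is continuous and eventually
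positive, and $\liminf_{R\to\infty}g=0$ by \eqref{growth}. Suppose that,
for some $j\ge2$, no large $R$ maximizes $g$ on $[R,jR]$. Start from a
large $r_0$ and let $r_{k+1}$ maximize $g$ on $[r_k,jr_k]$. Then $g(r_k)$
increases strictly, so $r_{k+2}>jr_k$ and $r_k\to\infty$. Since $b$ is
nondecreasing, $g\ge j^{-N\kappa}g(r_0)$ on $[r_0,\infty)$, a
contradiction.
\end{proof}

\section{The entropy and the Dirichlet integral}\label{s2}

\subsection{} In this section the minimal immersion need not be proper.
Brendle \cite{Br} proved that a positive smooth function $F$ on a closed
$p$-dimensional submanifold of any Euclidean space, with mean curvature
vector $\vec H$, satisfies
$$
\int F\Bigl(\log F+p+\frac p2\log4\pi\Bigr)
-\int\frac{|\nabla F|^2}{F}-\int F|\vec H|^2
\le\Bigl(\int F\Bigr)\log\int F .
$$
We need it in the following form.

\begin{lemma}\label{ls}
If $\varphi\in W^{1,2}(M)$ has compact support and $\int\varphi^2=1$, then
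$$
\int_M\varphi^2\log\varphi^2
\le\frac p2\log\Bigl(\frac2{\pi ep}\int_M|\nabla\varphi|^2\Bigr).
$$
\end{lemma}

\begin{proof}
By density we may take $\varphi$ smooth. Let $M'$ be the double of a
smooth compact neighbourhood of its support. Let $\iota$ be an embedding
of $M'$ in a Euclidean space, and let $\eta$ be a cutoff function in this
neighbourhood, equal to $1$ near the support. Apply Brendle's inequality
to the embedding $(\eta x,\varepsilon\iota)$ and to $F=\varphi^2+\delta$.
Let $\delta\to0$ and then $\varepsilon\to0$. Doing the same for the
minimal immersions $x/\sqrt s$, we get
$$
\int\varphi^2\log\varphi^2\le4s\int|\nabla\varphi|^2-p-\frac p2\log4\pi s ,
\qquad s>0 .
$$
It remains to minimize over $s$.
\end{proof}

\subsection{} For $M=\R^p$ and $N=1$ the next lemma is Heisenberg's
inequality, and the passage through the entropy is Stam's \cite{St}.
Disjoint supports add $\log N$ to the entropy.

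\begin{lemma}\label{unc}
Suppose that $|M(R)|\le V\Omega_pR^p$ for all $R$. Let
$\varphi_1,\dots,\varphi_N\in W^{1,2}(M)$ have compact supports, with
$\int\varphi_i^2=1$ and $\varphi_i\varphi_j=0$ for $i\ne j$. Put
$$
G=\Bigl(\prod_{i=1}^N\int_M|\nabla\varphi_i|^2\Bigr)^{1/N},\qquad
Q=\frac1N\sum_{i=1}^N\int_M|x|^2\varphi_i^2 .
$$
Then $GQ\ge\frac14p^2(N/V)^{2/p}$.
\end{lemma}

\begin{proof}
Consider the probability density $F=\frac1N\sum\varphi_i^2$. By
disjointness and Lemma~\ref{ls},
$$
-\int F\log F=\log N-\frac1N\sum_i\int\varphi_i^2\log\varphi_i^2
\ge\log N-\frac p2\log\frac{2G}{\pi ep}.
$$
On the other hand, \eqref{radial} holds with $V$ in place of $V_p$. So
Jensen's inequality gives, for $s=Q/p$,
$$
-\int F\log F\le\frac Q{2s}+\log\int_Me^{-|x|^2/2s}
\le\log V+\frac p2\log\frac{2\pi eQ}{p}.
$$
Hence $\log(N/V)\le\frac p2\log(4GQ/p^2)$.
\end{proof}

\begin{corollary}\label{nodal}
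Let $\Sigma^{p-1}$ be a closed minimal submanifold immersed in $S^{n-1}$.
Let $\OO$ be a nodal domain of an eigenfunction $\psi$ with eigenvalue
$\lambda(\lambda+p-2)$, $\lambda>0$. Then
$$
|\OO|\ge(1+2\lambda/p)^{-p}\,|S^{p-1}| .
$$
In particular, each piece into which an equator divides $\Sigma$ has
volume greater than $e^{-2}|S^{p-1}|$.
\end{corollary}

\begin{proof}
We may assume $\psi>0$ on $\OO$. Apply Lemma~\ref{unc} on the open cone
over $\OO$, with $N=1$, $V=|\OO|/|S^{p-1}|$ and $\varphi$ a multiple of
$r^\lambda e^{-r^2/4}\psi$. This function is admissible as a limit of
radial truncations of $r^\lambda e^{-r^2/4}(\psi-\varepsilon)_+$. Under
the density $\varphi^2$, the means of $r^2$ and $r^{-2}$ are $p+2\lambda$
and $1/(p+2\lambda-2)$. Therefore $Q=p+2\lambda$ and
$$
G=\int\Bigl[\Bigl(\frac\lambda r-\frac r2\Bigr)^2
+\frac{\lambda(\lambda+p-2)}{r^2}\Bigr]\varphi^2=\frac{p+2\lambda}4 .
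$$
The estimate follows. Linear functions correspond to $\lambda=1$.
\end{proof}

\section{The growth inequality}\label{s3}

\subsection{} We return to the functions $u_i$ of Section~\ref{s1}. Set
$$
\rho=\Bigl(1-\frac{|x|^2}{R^2}\Bigr)_+,\qquad
I_{i,k}(R)=\int_Mu_i^2\rho^k .
$$

\begin{lemma}\label{diff}
If $k\ge3$ and $M(R)$ meets every $D_i$, then
$$
R\frac d{dR}\,\frac1{2N}\sum_{i=1}^N\log(I_{i,k}I_{i,k-1})
\ge p\sqrt{1-\frac1k}\,\Bigl(\frac N{V_p}\Bigr)^{1/p}.
$$
\end{lemma}

\begin{proof}
Where $\rho>0$ we have $R\,\partial_R\rho=2(1-\rho)$. So the left side
equals $y+z$, where $y$ and $z$ are the arithmetic means of
$$
y_i=k\,\frac{I_{i,k-1}-I_{i,k}}{I_{i,k}},\qquad
z_i=(k-1)\,\frac{I_{i,k-2}-I_{i,k-1}}{I_{i,k-1}} .
$$
Take $\varphi_i=u_i\rho^{k/2}I_{i,k}^{-1/2}$. Since
$|\nabla\rho^{k/2}|^2\le k^2R^{-2}\rho^{k-2}(1-\rho)$, inequality
\eqref{cacc} yields
$$
\int|\nabla\varphi_i|^2
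\le\frac{k^2}{R^2}\,\frac{I_{i,k-2}-I_{i,k-1}}{I_{i,k}}
=\frac k{k-1}\,\frac{z_i(k+y_i)}{R^2}.
$$
By Cauchy's inequality $I_{i,k}^2\le I_{i,k-1}I_{i,k+1}$, whence
$$
\int|x|^2\varphi_i^2=R^2\Bigl(1-\frac{I_{i,k+1}}{I_{i,k}}\Bigr)
\le R^2\Bigl(1-\frac{I_{i,k}}{I_{i,k-1}}\Bigr)=\frac{R^2y_i}{k+y_i}.
$$
The inequality between the geometric and arithmetic means, and the
concavity of $t/(k+t)$, now give
$$
G\le\frac k{k-1}\,\frac{z(k+y)}{R^2},\qquad Q\le\frac{R^2y}{k+y}.
$$
Thus $GQ\le\frac k{k-1}yz\le\frac k{4(k-1)}(y+z)^2$, and
Lemma~\ref{unc} completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $\M$ be a properly immersed $p$-dimensional minimal submanifold of
$\R^n$ with $V_p<\infty$. If $f$ is a subharmonic function on $M$ of
finite lower order $\lambda$, then
$$
N(f)\le\Bigl(1+\frac{2\lambda}p\Bigr)^pV_p .
$$
\end{theorem}

\begin{proof}
Integrate the inequality of Lemma~\ref{diff} from a fixed radius to $R$.
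By \eqref{growth}, both $I_{i,k}$ and $I_{i,k-1}$ are at most
$CR^p\mu(R)^2$. Dividing by $\log R$ and taking the lower limit, we find
$$
p+2\lambda\ge p\sqrt{1-1/k}\,(N/V_p)^{1/p}.
$$
Now let $k\to\infty$.
\end{proof}

\begin{remark}
The same proof works on any Riemannian manifold that satisfies the
inequality of Lemma~\ref{ls} and carries a proper function $h\ge0$ with
$|\nabla h|\le1$ and $|\{h<R\}|\le V\Omega_pR^p$ for all $R$. One replaces
$|x|$ by $h$ and $V_p$ by $V$.
\end{remark}

\subsection{} For fixed $p$ the right power of $\lambda$ is $p-1$. It is
given by the mean value method of \cite{Li1,LW1}, at the price of an
exponential factor. We include the short argument.

\begin{proposition}\label{li}
Under the assumptions of Theorem~\ref{main},
$N(f)\le2e^p(1+2\lambda/p)^{p-1}V_p$.
\end{proposition}

\begin{proof}
Let $\kappa>p+2\lambda$ and $t=1+p/\kappa$, and let $R=R_j$ be as in
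Lemma~\ref{peaks}. By \eqref{mv},
$u_i^2\le b_i(tR)\Omega_p^{-1}(tR-|x|)^{-p}$ on $M(R)$. Since the $D_i$
are disjoint,
$$
Nt^{-\kappa}\le\sum_i\frac{b_i(R)}{b_i(tR)}
\le\int_{M(R)}\frac1{\Omega_p(tR-|x|)^p}.
$$
As $j\to\infty$ the right side tends to
$pV_p\int_0^1r^{p-1}(t-r)^{-p}dr\le2V_p(t-1)^{1-p}$. Use
$t^\kappa\le e^p$ and let $\kappa\to p+2\lambda$.
\end{proof}

\subsection{} Let $K(p,\lambda)$ be the supremum of $N(f)/V_p$ over all
$p$-dimensional $\M$, in all codimensions, and all $f$ of lower order at
most $\lambda$.

\begin{theorem}\label{sharp}
Uniformly in $p\ge2$,
$$
\lim_{\lambda\to\infty}\frac{\log K(p,\lambda)}{(p-1)\log(1+2\lambda/p)}=1 .
$$
\end{theorem}

\begin{proof}
It is enough to consider sequences with $\lambda\to\infty$ along which
$p$ is either fixed or tends to infinity. The upper estimate follows from
Proposition~\ref{li} in the first case and from Theorem~\ref{main} in the
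second.

For the lower estimate we take $M=\R^p$. Put
$\Lambda=\lambda(\lambda+p-2)$. Suppose that $S^{p-1}$ carries $N\ge2$
nonnegative Lipschitz functions with disjoint nonempty positivity sets
and Rayleigh quotients below $\Lambda$. Each positivity set then contains
a smooth domain with first Dirichlet eigenvalue below $\Lambda$. Extend
the first eigenfunctions to homogeneous harmonic functions on the cones
over these domains, and by zero elsewhere. Their degrees lie in
$(0,\lambda)$, and their sum is subharmonic with $N$ tracts. So
$K(p,\lambda)\ge N$.

If $p$ is fixed, we take $c_p\lambda^{p-1}$ disjoint caps of radius
$C_p/\lambda$.

Now let $p\to\infty$. Fix $\delta\in(0,\frac12)$ and put $q=p-2$. Define
$\theta(t)\in(0,\pi/2)$ by $\sin\theta(t)=(1+2t/q)^{-1}$. Then
$$
\tfrac14q^2\cot^2\theta(t)=t(t+q),\qquad
-\theta'(t)=\frac{\sin\theta(t)}{\sqrt{t(t+q)}} .
$$
Let $\theta_0=\theta((1-\delta)\lambda)$,
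$\theta_1=\theta((1-2\delta)\lambda)$ and $L=\theta_1-\theta_0$. We have
$L\sqrt\Lambda\ge\delta\lambda q/(q+2\lambda)\to\infty$. In terms of the
polar angle $\theta$, set
$$
\varphi=(\sin\theta)^{-q/2}\sin\frac{\pi(\theta-\theta_0)}L
\quad\text{for }\theta_0<\theta<\theta_1,
$$
and $\varphi=0$ elsewhere. The function $w=(\sin\theta)^{q/2}$ satisfies
$w''/w\le\frac14q^2\cot^2\theta$. Integration by parts therefore bounds
the Rayleigh quotient $E$ of $\varphi$ by $\pi^2/L^2+(1-\delta)\Lambda$.
So eventually $E\le(1-\delta/2)\Lambda$. In the normalized measure of the
sphere, the support of $\varphi$ has measure
$$
v\le\sin^{p-1}\theta_1\le(1+2\lambda/p)^{-(1-2\delta)(p-1)}.
$$

We overlay random copies of $\varphi$, in the spirit of the foam
construction of \cite{KORW}. Normalize $\int\varphi^2=1$, and put
$\varepsilon=\delta/4$ and $N=\lfloor\varepsilon^2/(4v)\rfloor$. Let
$\varphi_1,\dots,\varphi_N$ be independent uniformly rotated copies of
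$\varphi$. Set
$$
\sigma_i=\sum_{j\ne i}\varphi_j,\qquad\psi_i=(\varphi_i-\sigma_i)_+ .
$$
The positivity sets of the $\psi_i$ are disjoint. At a fixed point the
vectors $\nabla\varphi_j$ are independent, with mean zero and mean square
$E$. Hence
$$
X_i=\int_{\{\sigma_i>0\}}\varphi_i^2,\qquad
Y_i=\frac1E\int_{\{\varphi_i>0\}}|\nabla\sigma_i|^2
$$
have expectations at most $Nv\le\varepsilon^2/4$. By Markov's inequality,
for some choice of rotations at least $N/2$ indices satisfy
$X_i,Y_i\le\varepsilon^2$. For these indices the Rayleigh quotient of
$\psi_i$ is at most $E(1+\varepsilon)^2/(1-\varepsilon^2)<\Lambda$. Thus
$K(p,\lambda)\ge N/2$, and the lower limit in question is at least
$1-2\delta$.
\end{proof}

\section{Surfaces: tracts that contain cycles}\label{s4}

\subsection{} By Allard and Almgren \cite{AA}, a stationary integral
$1$-varifold in $S^{n-1}$ consists of finitely many geodesic arcs with
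integer multiplicities, meeting only at their endpoints. If it is
nonzero, its length is at least $2\pi$, because the cone over it has
density at least $1$ at the vertex.

Fix such a varifold. Let $\Gamma$ be the disjoint union of its arcs, each
repeated according to its multiplicity. Let $\zeta:\Gamma\to S^{n-1}$ be
the position vector and $\tau$ the unit tangent. A function $w$ on
$\Gamma$ is \emph{ordered} if its restrictions to the copies of each arc
satisfy $w_1\ge w_2\ge\cdots$.

\begin{lemma}\label{net}
Let $w\ge0$ be a bounded measurable ordered function on $\Gamma$, and let
$c\ge0$. Suppose that
\begin{equation}\label{weak}
\Bigl(\int_\Gamma\scal{\tau}{(D_\tau X)(\zeta,w)}\Bigr)^2
\le c\int_\Gamma|(\partial_sX)(\zeta,w)|^2
\end{equation}
for every $C^1$ field $X(\zeta,s)$, $s\in\R$, tangent to $S^{n-1}$. If the
length $\ell$ of $\{w>0\}$ lies in $(0,2\pi)$, then
$c\ge(\pi/\ell)^2\int_\Gamma w^2$.
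\end{lemma}

\begin{proof}
By the Riesz theorem there is $v\in L^2(\Gamma;\R^n)$ with
$\int|v|^2\le c$ and
\begin{equation}\label{riesz}
\int_\Gamma\scal{\tau}{D_\tau X}=-\int_\Gamma\scal{v}{\partial_sX}.
\end{equation}

First take $X=\Phi(s)\eta(\zeta)\tau$, supported near the interior of one
arc. Summing over the copies of this arc, we obtain
$$
\Bigl(\sum_l\Phi(w_l)\Bigr)'=\sum_l\Phi'(w_l)\scal{v_l}{\tau}
$$
in the sense of distributions. For ordered tuples,
$\sum|w_l-\tilde w_l|$ is the supremum of
$\sum(\Phi(w_l)-\Phi(\tilde w_l))$ over a countable family of smooth
$\Phi$ with $|\Phi'|\le1$. So, after a change on a null set, every $w_l$
is absolutely continuous on the closed arc. At almost every point
$\sum\Phi'(w_l)(w_l'-\scal{v_l}{\tau})=0$ for all $\Phi$, and
$w_l'=w_k'$ whenever $w_l=w_k$. At such a point we may choose
$\Phi'(w_l)=w_l'$. This gives $\sum w_l'^2\le\sum|v_l|^2$, and hence
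$\int_\Gamma w'^2\le c$.

Next take $X=\Phi(s)\eta(\zeta)Y(\zeta)$, where $Y$ is a fixed field and
$\eta$ is a cutoff function shrinking to a vertex. The right side of
\eqref{riesz} tends to zero. So $\sum\Phi(w)\tau=0$, where the sum is over
the ends of $\Gamma$ at this vertex and $\tau$ points into the arcs. Since
$\Phi$ is arbitrary, each set $\{w>s\}$ is balanced at all vertices.

Let $0<s<\max w$, with $s$ not a value of $w$ at an end. We claim that
$w$ takes the value $s$ at least twice. Otherwise $\{w>s\}$ is a finite
union of geodesic arcs, and its first variation along a field $Y$ is
either zero or $\pm\scal{Y}{\tau}$ evaluated at a single point. The second
case is impossible, because the first variation vanishes on all Killing
fields. In the first case $\{w>s\}$ is stationary, so its length is at
least $2\pi>\ell$. This proves the claim.

For $0\le t\le\ell/2$ put $w^*(t)=\inf\{s\ge0:|\{w>s\}|\le2t\}$. Then
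$w^*(\ell/2)=0$. If $t<t'$, the set $E=\{w^*(t')<w<w^*(t)\}$ has length
at most $2(t'-t)$. By the claim,
$$
4\bigl(w^*(t)-w^*(t')\bigr)^2\le\Bigl(\int_E|w'|\Bigr)^2
\le2(t'-t)\int_Ew'^2 .
$$
Summing over partitions shows that $w^*\in W^{1,2}$ and
$2\int_0^{\ell/2}(w^{*\prime})^2\le c$. Wirtinger's inequality now gives
$c\ge2(\pi/\ell)^2\int_0^{\ell/2}(w^*)^2=(\pi/\ell)^2\int_\Gamma w^2$.
\end{proof}

\subsection{} The surface in the next theorem may have infinite genus.

\begin{theorem}\label{surf}
Let $\M$ be a properly immersed minimal surface in $\R^n$ with
$V_2<\infty$, and let $f$ be subharmonic of finite lower order $\lambda$.
Then
$$
N(f)\le2\lambda V_2\quad\text{if }\lambda\ge1,\qquad
N(f)\le\frac{2V_2}{2-\lambda}\quad\text{if }\lambda\le1 .
$$
\end{theorem}

\begin{proof}
\emph{Step 1. Passage to a tangent cone.} Fix $\kappa>2+2\lambda$ and take
$R_j$ from Lemma~\ref{peaks}. Let $M_j$ be $M$ with the immersion
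$x/R_j$, again denoted by $x$. Let $u_{ij}$ be the positive multiple of
$u_i$ with $\int_{M_j(1)}u_{ij}^2=1$. Then
\begin{equation}\label{prod}
\prod_i\int_{M_j(r)}u_{ij}^2\le r^{N\kappa},\qquad1\le r\le j,
\end{equation}
and each factor is at least $1$. By \eqref{mv} and \eqref{cacc}, for each
$r$ the functions $u_{ij}$ and their Dirichlet integrals on $M_j(r)$
remain bounded as $j\to\infty$.

We use Allard's compactness theorem \cite[\S42]{Si}: a limit of integral
varifolds with locally bounded masses and first variations is integral.
By this theorem and \eqref{mono}, a subsequence of $M_j$ converges to a
stationary integral cone $C$. Its link defines $\Gamma$ as above, of total
length $2\pi V_2$.

The varifolds of the sets $\{u_{ij}>s\}$ are monotone in $s$. By Helly's
selection principle we may assume that they converge to varifolds
$C_{i,s}$ for all but countably many $s>0$. Clearly $\sum_iC_{i,s}\le C$.
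The first variation of $\{u_{ij}>s\}$ is bounded by its perimeter in
$M_j$. By the coarea formula and Fatou's lemma, for almost every $s$ and
each integer $r$ this perimeter is bounded in $M_j(r)$ along a
subsequence. Hence $C_{i,s}$ is integral for almost every $s$. Fix a
countable dense set $S$ of such levels, common to all $i$.

Define $w_i$ on $\R\times\Gamma$ as follows. On the $l$-th copy of an arc,
$w_i(t,\cdot)$ is the supremum of those $s\in S$ for which $C_{i,s}$ has
multiplicity at least $l$ at $e^t\zeta$. It is $0$ if there are none. The
functions $w_i(t,\cdot)$ are ordered, and they are uniformly essentially
bounded for $t$ bounded above. The lengths $\ell_i(t)$ of their positivity
sets satisfy
\begin{equation}\label{lengths}
\sum_i\ell_i(t)\le2\pi V_2\quad\text{for almost every }t .
\end{equation}
Approximation by step functions in the last variable, with jumps in $S$,
shows that
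\begin{equation}\label{limit}
\int_{M_j}F(x,TM_j,u_{ij})\longrightarrow
\int_\R e^{2t}\,dt\int_\Gamma
F\bigl(e^t\zeta,\operatorname{span}(\zeta,\tau),w_i\bigr)
\end{equation}
for every continuous $F$ with compact support in $x$. Put
$m_i(t)=\int_\Gamma w_i(t,\cdot)^2$. The normalization and \eqref{prod}
show that $m_i\not\equiv0$ and
\begin{equation}\label{prod2}
\prod_i\int_{-\infty}^Tm_i(t)e^{2t}\,dt\le e^{N\kappa T},\qquad T\ge0 .
\end{equation}

\emph{Step 2. Carleman's inequality.} We drop the index $i$. Split
$\nabla u_j\in\R^n$ into its components parallel and orthogonal to $x$.
Push the two corresponding parts of the measure $|\nabla u_j|^2$ forward
by $\log|x|$. Along a subsequence they converge to measures $\nu_1$ and
$\nu_2$ on $\R$. Let $c_1$ and $c_2$ be the densities of their absolutely
continuous parts.

Let $\eta\ge0$ belong to $C_c^\infty(\R)$. Test
$\Delta u_j^2\ge2|\nabla u_j|^2$ with $\eta(\log|x|)$. By minimality, the
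Laplacian of this function is the trace of its Euclidean Hessian on
$TM_j$. On a plane containing $x$ this trace is $\eta''/|x|^2$. So
\eqref{limit} gives
\begin{equation}\label{convex}
m''\ge2(\nu_1+\nu_2).
\end{equation}
Thus $m$ may be taken convex. Being bounded near $-\infty$, it is
nondecreasing.

Next apply the divergence theorem on $M_j$ to the fields
$$
\eta(\log|x|)\,\frac{u_j^2\,x}{|x|^2},\qquad
\frac{\eta(\log|x|)}{|x|}\,X\Bigl(\frac x{|x|},u_j\Bigr),
$$
with $X$ as in Lemma~\ref{net}. The first is parallel to $x$ and the
second is orthogonal to $x$. Cauchy's inequality and \eqref{limit} give
\begin{gather*}
\Bigl(\int\eta'm\,dt\Bigr)^2\le4\int\eta\,d\nu_1\int\eta m\,dt,\\
\Bigl(\int\eta\,dt\int_\Gamma\scal{\tau}{D_\tau X}\Bigr)^2
\le\int\eta\,d\nu_2\int\eta\,dt\int_\Gamma|\partial_sX|^2 .
\end{gather*}
Differentiate these inequalities in the sense of Lebesgue, using a
countable dense family of fields $X$. For almost every $t$ we obtain
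$m'^2\le4c_1m$, and we find that $w(t,\cdot)$ satisfies \eqref{weak} with
$c=c_2(t)$.

Where $m>0$, set $\omega=\pi/\ell$ if $\ell<2\pi$, and $\omega=0$
otherwise. Lemma~\ref{net} and \eqref{convex} give, almost everywhere on
this set,
$$
m''\ge\frac{m'^2}{2m}+2\omega^2m\ge2\omega m' .
$$
If $m$ is not constant, integrate $(\log m')'\ge2\omega$ from a large
$t_0$ and use $m(T+1)\ge m'(T)$. If $m$ is constant, then $\omega=0$
almost everywhere. In both cases there is $\gamma>0$ with
\begin{equation}\label{carl}
m_i(T+1)\ge\gamma\exp\Bigl(2\int_{t_0}^T\omega_i\,dt\Bigr),
\qquad T\ge t_0 .
\end{equation}

\emph{Step 3. Summation.} Let $k\ge1$. Then
$\omega_i\ge2k-k^2\ell_i/\pi$. Indeed, the right side is a tangent line of
the convex function $\pi/\ell_i$, and it is nonpositive for
$\ell_i\ge2\pi$. So \eqref{lengths} implies
$\sum\omega_i\ge2kN-2k^2V_2$. Compare \eqref{carl} with \eqref{prod2} as
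$T\to\infty$, and then let $\kappa\to2+2\lambda$. We get
$$
N\lambda\ge2kN-2k^2V_2 .
$$
The choice $k=\max\{\lambda,1\}$ proves the theorem.
\end{proof}

\begin{example}
The curve $z\mapsto(z,z^d)$ in $\mathbb C^2$ has $V_2=d$. The function
$|\operatorname{Re}z^k|$ has order $k/d$ and $2k$ tracts. So the bound
$2\lambda V_2$ is attained for all integers $k\ge d\ge1$.
\end{example}

\section{Humps, critical points and projections}\label{s5}

\subsection{} The count of local minima below goes back to Chern and
Lashof \cite{CL}. The estimate of the Jacobian by its trace is the one
used in \cite{Br}.

\begin{theorem}\label{humps}
Let $\M$ be a properly immersed $p$-dimensional minimal submanifold of
$\R^n$ with $V_p<\infty$. For every $a\in S^{n-1}$ we have
$H(a)\le(1+2/p)^pV_p$, and $H(a)\le2V_2$ if $p=2$. Moreover,
\begin{equation}\label{average}
\frac1{|S^{n-1}|}\int_{S^{n-1}}H(a)\,da\le2V_p .
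\end{equation}
\end{theorem}

\begin{proof}
The complement of a slab is a superlevel set of a subharmonic function
$|\scal{x}{a}-c|$ of order at most $1$. So the first two assertions follow
from Theorems~\ref{main} and~\ref{surf}.

Let $H^+(a)$ be the supremum over $t$ of the number of components of
$\{\scal{x}{a}>t\}$. Then $H(a)\le H^+(a)+H^+(-a)$. Both $H$ and $H^+$ are
Borel functions. Indeed, it suffices to use rational levels and to mark
components by points of a countable dense set, and the condition that two
given points lie in one component is open in $a$.

Let $U$ be the closed subset of the normal bundle consisting of the pairs
$(q,y)$ with
$$
I-A^y\ge0,\qquad|x(q)|\le3|x(q)+y| .
$$
Let $\nu(\xi)$ be the number of $(q,y)\in U$ with $x(q)+y=\xi$. Every
local minimum of $|x-\xi|^2$ with $|x|\le3|\xi|$ contributes to
$\nu(\xi)$. We claim that
\begin{equation}\label{minima}
H^+(a)\le\liminf_{R\to\infty}\nu(Ra).
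\end{equation}
Let $D$ be a component of $\{\scal{x}{a}>t\}$, and fix $q\in D$. The
function
$$
|x-Ra|^2-R^2=|x|^2-2R\scal{x}{a}
$$
is at least $-2Rt$ on $\partial D$. For large $R$ it is less than $-2Rt$
at $q$. By properness it attains its minimum over $\overline D$, and it
does so in $D$. At the minimum point $|x-Ra|\le|x(q)-Ra|\le2R$, so
$|x|\le3R$. Different components give different points, which proves
\eqref{minima}.

The Jacobian of $(q,y)\mapsto x(q)+y$ is $|\det(I-A^y)|$. On $U$ the
matrix $I-A^y$ is nonnegative, and its trace is $p$ by minimality. So the
Jacobian is at most $1$. Since $|x+y|^2=|x^\top|^2+|x^\bot+y|^2$, the area
formula gives
$$
\int_{|\xi|<1}\nu(R\xi)\,d\xi
\le\frac1{R^p}\int_{M(3R)}g\Bigl(\frac{|x^\top|^2}{R^2}\Bigr),
\qquad g(t)=\Omega_{n-p}(1-t)_+^{(n-p)/2}.
$$
As $g$ is bounded and uniformly continuous on $[0,\infty)$, for every
$\varepsilon>0$ we have
$$
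g\Bigl(\frac{|x^\top|^2}{R^2}\Bigr)\le g\Bigl(\frac{|x|^2}{R^2}\Bigr)
+\varepsilon+C_\varepsilon\frac{|x^\bot|^2}{R^2}.
$$
By \eqref{radial}, the first term contributes at most
$V_p\int_{\R^p}g(|z|^2)\,dz=V_p\Omega_n$. The second contributes at most
$3^pV_p\Omega_p\varepsilon$. The contribution of the third tends to zero
by dominated convergence, because $|x^\bot|^2|x|^{-p-2}$ is integrable at
infinity by \eqref{mono}. Therefore
$$
\limsup_{R\to\infty}\frac1{\Omega_n}\int_{|\xi|<1}\nu(R\xi)\,d\xi\le V_p .
$$
By \eqref{minima} and Fatou's lemma, the mean of $H^+$ over the sphere is
at most $V_p$. This implies \eqref{average}.
\end{proof}

\begin{example}
The catenoid in $\R^{p+1}$ has $V_p=2$. If $a$ is not parallel to the
axis, each side of a wide slab misses the waist and meets both ends. So
$H(a)\ge4$, and \eqref{average} is an equality.
\end{example}

\subsection{} Now let $p=2$, and let $M$ be orientable and of finite
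topological type. We recall two known results. By Li \cite{Li2}, a
complete surface of finite topological type with at most quadratic area
growth, whose curvature does not change sign, has finite total curvature.
This applies to $\M$, since $V_2<\infty$ and intrinsic balls lie in
extrinsic ones.

By Chern and Osserman \cite{CO}, $M$ is then conformally a compact Riemann
surface of genus $g$ with $l$ punctures, and $\partial x$ is meromorphic.
In a coordinate $z$ centred at the $j$-th puncture,
$$
x=\operatorname{Re}(v_jz^{-d_j})+o(|z|^{-d_j}),
$$
where $d_j\ge1$ and $v_j\in\mathbb C^n$ is a nonzero isotropic vector.
Let $P_j$ be the plane spanned by the real and imaginary parts of $v_j$.
The end is asymptotic to $P_j$ taken $d_j$ times, and $V_2=\sum d_j$.

The index of a critical point of a harmonic function $f$, as defined in
\cite{MT}, is the order of the zero of $\partial f$.

\begin{theorem}\label{index}
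Let $\M$ be as in this subsection. The critical points of a nonconstant
harmonic function $f$ of finite lower order $\lambda$ satisfy
$$
\sum_k\ind(c_k)\le\sum_{j=1}^l\lfloor\lambda d_j\rfloor-\chi(M)
\le\lambda V_2-\chi(M).
$$
If $f=\scal{x}{a}$ is any nonconstant height function, then
$$
\sum_k\ind(c_k)\le V_2-\chi(M)-\#\{j:a\perp P_j\},
$$
with equality when $a$ is orthogonal to none of the planes $P_j$.
\end{theorem}

\begin{proof}
Near the $j$-th puncture write
$f=\alpha\log|z|+\operatorname{Re}\sum_{k\in\mathbb Z}\alpha_kz^k$. For
every $\varepsilon>0$ there are circles $|z|=r\to0$ on which
$f\le r^{-\lambda d_j-\varepsilon}$. The mean of $f$ on these circles is
$O(|\log r|)$, so the mean of $|f|$ is $O(r^{-\lambda d_j-\varepsilon})$.
Taking Fourier coefficients, we get $\alpha_{-k}=0$ for $k>\lambda d_j$.

Thus $\partial f$ is meromorphic. Its order at the $j$-th puncture is
$-k_j-1$ for some integer $k_j\le\lambda d_j$. Its divisor has degree
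$2g-2$, so
$$
\sum_k\ind(c_k)=2g-2+\sum_j(k_j+1)=\sum_jk_j-\chi(M).
$$
For $f=\scal{x}{a}$ we have $k_j\le d_j$, with equality exactly when $a$
is not orthogonal to $P_j$.
\end{proof}

\subsection{} Finally, let $\M$ be a minimally immersed plane in $\R^3$
whose projection $x_1+ix_2:M\to\mathbb C$ is proper. Here we do not assume
$V_2<\infty$. Let $\mathfrak n(w)$ be the number of preimages of $w$ under
the projection. The following theorem is proved in \cite{MT} with $8$ in
place of $6\pi$.

\begin{theorem}\label{bern}
If $\M$ is not flat, then
$$
\liminf_{R\to\infty}\frac1{\log R}\int_1^R\frac{dt}t
\int_0^{2\pi}\mathfrak n(te^{i\theta})\,d\theta\ge6\pi .
$$
Equality holds for Enneper's surface.
\end{theorem}

\begin{proof}
We may assume that the lower limit is finite. As observed in \cite{MT},
this forces $V_2<\infty$. We give a direct check. Let $\nu$ be the unit
normal and $\varrho=|x_1+ix_2|$. Let $h$ be $x_3$ truncated at $\pm R$,
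and let $\eta(\varrho)$ decrease linearly from $1$ to $0$ on $[R,2R]$ and
be constant on either side. We have
$\int\scal{\nabla x_3}{\nabla(\eta h)}=0$, as well as
$|\nabla x_3|^2=1-\nu_3^2$ and
$|\scal{\nabla x_3}{\nabla\varrho}|\le|\nu_3|$. Therefore
$$
|M(R)|\le\int_{\{\varrho<2R\}}|\nu_3|=F(2R),\qquad
F(t):=\int_{|w|<t}\mathfrak n .
$$
The double integral in the theorem equals $\int_1^Rt^{-2}dF$, which is at
least $2\int_1^Rt^{-3}F\,dt-F(1)$. Hence $V_2<\infty$.

By the preceding subsection, $M=\mathbb C$ and $x$ is a harmonic
polynomial of degree $d=V_2$. The components of $\partial x$ have no
common zero. They define a nonconstant map of degree $d-1$ from
$\mathbb{CP}^1$ to $\mathbb{CP}^2$ with image in a smooth conic. So $d-1$
is even and positive, and $d\ge3$.

For all but at most two horizontal unit vectors $a$, the polynomial
$\scal{x}{a}$ has degree $d$. Its zero set then has $2d$ disjoint branches
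tending to infinity. The projection maps each branch properly into the
horizontal line orthogonal to $a$, so each branch covers a ray of that
line. Thus $\mathfrak n(w)+\mathfrak n(-w)\ge2d$ for all distant points
$w$ of the line. By Fatou's lemma,
$$
\liminf_{t\to\infty}\int_0^{2\pi}\mathfrak n(te^{i\theta})\,d\theta
\ge2\pi d\ge6\pi ,
$$
and the inequality follows. For Enneper's surface the projection is
$z\mapsto z-\bar z^3/3$. It is proper, and $\mathfrak n=3$ outside a
compact set.
\end{proof}

\end{document}
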